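\documentclass[a4paper,11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{txfonts}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{{\bf R}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\lin}{{\rm lin}}
\newcommand{\finbox}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}$}
\newcommand{\odotZ}{\overset{....}}
\newcommand{\Proof}{\noindent {\bf Proof.  }}

\begin{document}

\title{Decreasing Minimization and Square-sum Minimization \\
on Integrally Convex Sets in Strongly Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frank and Murota (2018) showed that the decreasingly minimal (dec-min)
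elements of an M-convex set are its square-sum minimizers, that they
are cut out by a face of the base-polyhedron and a unit box, and that
this face and box can be found in strongly polynomial time.
For dec-min elements, the description has since been extended to all
integrally convex sets, and the algorithm to submodular flows.
For the square-sum, Frank and Murota (2022) posed the algorithmic
problem as open already for the intersection of two M-convex sets.

We solve both problems, with arbitrary weights, for every integrally
convex set. Given only an oracle for linear optimization, we compute an
optimal element, a face and a box describing all optimal elements, and
a cheapest optimal element. The number of operations and oracle calls
is polynomial in the dimension alone.

The main ingredient is a continuous result. Suppose that a polyhedron
$\{x\in\RR^n: Qx\geq p\}$ is given by a linear optimization oracle,
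where $Q$ is an integral matrix with entries of absolute value at most
$U$. Then any separable convex quadratic function can be minimized over
it with a number of operations polynomial in $n$ and $\log U$.
This extends theorems of V\'egh (2016) and of Cui, Li, and Miao (2026)
to systems with exponentially many inequalities.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background problems}

Three lines of research lead to the questions considered here.

\subsubsection{Decreasingly minimal elements}

A member of a set of vectors is {\bf decreasingly minimal}
({\bf dec-min}) if the sequence of its components, sorted downward, is
lexicographically smallest. Frank and Murota \cite{FM1} studied this
notion of fairness for an M-convex set, that is, for the integral
points of an integral base-polyhedron $B$. They proved that the dec-min
elements are the integral points of a face of $B$ lying in a box of
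side-length one, and hence form a translate of the bases of a matroid.
They also gave a strongly polynomial algorithm for the face and the
box, which yields a cheapest dec-min element as well.

The same authors carried both results over to network flows
\cite{FMflow} and to submodular flows \cite{FMsub}. The structural
result is known in much greater generality: Murota and Tamura
\cite{MT25} give two proofs of it for arbitrary integrally convex sets.
This class includes the sets of integral points of all integral box-TDI
polyhedra and all sets of $(0,1)$-vectors. To our knowledge, no
strongly polynomial algorithm has been given for it. A weighted version
of the problem is formulated in \cite{FMrel}, where the discrete case
is deferred to later work.

\subsubsection{Integral square-sum minimization}

On an M-convex set, an element is dec-min precisely if it minimizes the
sum of the squares of the components \cite{FM1}. On the intersection of
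two M-convex sets these are different problems, so the algorithm of
\cite{FMsub} does not minimize the square-sum. A min-max formula for
the minimum is known for box-TDI polyhedra \cite{FMbox} and for
integrally convex sets \cite{MT22}.

In \cite[Section 1]{FMbox}, Frank and Murota ask for strongly
polynomial algorithms computing the optima in their formula, and they
single out two cases. The first is the weighted square-sum over one
M-convex set, which is within reach of Fujishige's algorithm
\cite{Fuj80} combined with proximity results (see \cite{MST}).
The second, which they call \lq wide open\rq, is the unweighted
square-sum over the intersection of two M-convex sets.

\subsubsection{Separable quadratic programming}

Tardos \cite{Tardos} solved linear programs with a number of operations
depending only on the constraint matrix. Granot and Skorin-Kapov
\cite{GS} treated strictly convex quadratic programs, with a bound that
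also depends on the quadratic coefficients. For separable convex
quadratic functions this dependence was removed by V\'egh \cite{Vegh}
in the case of network flows, and recently by Cui, Li, and Miao
\cite{CLM} for every explicitly given integral matrix.

The bound in \cite{CLM} is polynomial in the number of inequalities.
The same is true of the strongly polynomial algorithms recently
announced for general linear programming (see \cite{SPLP}). These
results therefore do not settle the problems above, where the number of
inequalities is exponential.

\subsection{Main goals}

Let $a\geq 0$ and $c$ be arbitrary rational vectors on a finite
ground-set $S$. We consider two problems over a set of vectors $x$:
\begin{itemize}
\item[(SQ)] minimize the {\bf weighted square-sum} \
$W(x):=\sum [\frac12 a(s)x(s)^2+c(s)x(s): s\in S]$;
\item[(DM)] make the vector $(a(s)x(s)+c(s): s\in S)$ decreasingly minimal.
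\end{itemize}
The problems of \cite{FM1} correspond to $a\equiv 1$ and $c\equiv 0$.
Decreasing minimality on a subset of the coordinates
\cite{FMflow,FMsub} corresponds to a $(0,1)$-valued $a$.

Our main result, Theorem \ref{main}, solves both problems over every
integrally convex set, bounded or not, that is given by a linear
optimization oracle. With a number of operations and oracle calls
polynomial in $|S|$, we decide whether an optimal element exists. If it
does, we compute a face of the convex hull and a box whose common
integral points are exactly the optimal elements. The box has
side-length at most one wherever $a(s)>0$. We also compute an integral
dual optimum in the min-max formula for (SQ). In particular, this
answers the question on two M-convex sets quoted above. The oracle
cannot be dispensed with, since (SQ) with $a\equiv 0$ is linear
optimization. Without integral convexity both problems are NP-hard
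(Remark \ref{hard}).

The central step is the continuous version of (SQ) over a polyhedron
with small coefficients, arbitrary right-hand sides, and any number of
inequalities (Theorem \ref{contSQ}). As in \cite{Vegh} and \cite{CLM},
we solve a system of linear equations for a trial point, measure its
error, and gain combinatorial information from an approximate solution
on the scale of that error. Those algorithms gain an inequality that
can be dropped, which may happen once for each inequality. We
approximate the optimal gradient instead, and gain a smaller face
containing the optimum, which can happen at most $|S|$ times. The
correct scale is supplied by the first step of a weighted dec-min
problem (Claim \ref{scale}).

The algorithms use the ellipsoid method and simultaneous Diophantine
approximation. They are not combinatorial, and we make no attempt to
optimize the degree of the polynomials. The mere existence of the face
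and the box follows by the method of \cite{MT25}; what is new is their
computation.

\subsection{Notation}

We let $n:=|S|\geq 1$, write $xy$ for the scalar product, $\|x\|$ for
the maximum norm, $\one$ for the all-one vector, and $\chi_s$ for the
unit vector of $s$. The diagonal matrix with diagonal $a$ is denoted by
$A$, and $S_+:=\{s: a(s)>0\}$. Thus $Ax+c$ is both the gradient of $W$
and the vector in (DM).

We write $y<_{\rm dec}y'$ if the downward sorted form of $y$ is
lexicographically smaller than that of $y'$. Equivalently, the largest
value having different multiplicities in $y$ and $y'$ occurs more often
in $y'$. Hence common components can be ignored in a comparison. We
call $x$ {\bf better} than $x'$ if $W(x)<W(x')$ in the case of (SQ),
and if $Ax+c<_{\rm dec}Ax'+c$ in the case of (DM). On any finite set of
vectors, the ordering in (DM) agrees with the ordering by the separable
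convex function
\begin{equation}\label{expo}
 E_\theta(x):=\sum [\exp(\theta\,(a(s)x(s)+c(s))): s\in S],
\end{equation}
provided that $\theta$ is large enough.

The set of integral elements of a polyhedron $P$ is denoted by
$\odotZ{P}$. Faces are non-empty, and $P$ itself is a face. For a face
$F$, let $\lin(F)$ be the linear space parallel to its affine hull.
A vector $d$ is {\bf feasible at $x$ in $F$} if $x+\varepsilon d\in F$
for all small $\varepsilon\geq 0$. A {\bf $v$-minimizer} of $F$ is a
point of $F$ minimizing $vx$. A {\bf box} is a set
$T(f,g):=\{x: f\leq x\leq g\}$, and it is {\bf integral} if its finite
bounds are integers. A {\bf unit cube} is a box $T(\ell,\ell+\one)$
with $\ell\in\ZZ^S$. The {\bf size} of a rational number is its
encoding length in lowest terms.

\section{Polyhedra with small coefficients}

For a positive integer $U$, a {\bf $U$-polyhedron} is a non-empty set
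\[
 P=\{x\in\RR^S: Qx\geq p\},
\]
where $Q$ is an integral matrix with entries of absolute value at most
$U$, and $p$ is an arbitrary rational vector. A vector $r$ with
$Qr\geq 0$ is a {\bf recession direction} of $P$. Our algorithms know
neither $Q$ nor $p$. They are given $U$ and an {\bf oracle} for $P$
which, for a rational vector $v$, returns either a rational
$v$-minimizer of $P$ or a rational recession direction $r$ with $vr<0$.
The space $\RR^k$ has a trivial oracle, and oracles for direct products
and coordinate projections are immediate from those of the
constituents.

We call an algorithm {\bf strongly polynomial} if the following two
conditions hold. First, the number of arithmetic operations,
comparisons, and oracle calls is polynomial in $\log U$ and in the
numbers of variables and of explicitly given constraints. Second, the
sizes of all computed numbers are polynomial in these parameters and in
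the largest size of an input number, a component of $p$, or a number
returned by the oracle. Rounding a number of absolute value at most $N$
costs $O(\log N)$ operations by binary search. For the discrete
problems we also have to round $n$ unrestricted numbers, and we count
each of these roundings as one operation, as in \cite{FM1}.

A rational polyhedron $P$ is {\bf box-integer} if its intersection with
every bounded integral box is an integral polytope. In that case all
vertices of the intersection of a face of $P$ with an integral box are
integral. An {\bf integrally convex set} is the set $\odotZ{P}$ for a
non-empty box-integer polyhedron $P$; see \cite[Section 2.1]{MT25} for
the equivalence with the original definition. The next claim shows that
for these sets the parameter $\log U$ is polynomial in $n$.

\begin{claim}\label{boxU}
A non-empty box-integer polyhedron $P\subseteq\RR^S$ is an
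$n!$-polyhedron.
\end{claim}

\Proof
Let $F$ be a face. As countably many unit cubes cover $F$, one of them,
say $C$, satisfies $\dim (F\cap C)=\dim F$. Since $F\cap C$ is an
integral polytope, $\lin(F)$ has a basis of $\{0,\pm1\}$-vectors. By
Cramer's rule, $\lin(F)^\perp$ is spanned by integral vectors of norm
at most $n!$. For $F=P$ these give equations for the affine hull of
$P$. For a facet $F$, one of them is not orthogonal to $\lin(P)$, and
with a suitable sign it gives an inequality defining $F$.
\finbox
\medskip

Let $P$ be a $U$-polyhedron, and let
\[
 \kappa:=n\cdot n!\cdot U^n .
\]
An integral vector $d$ is {\bf short} if $\|d\|_1\leq\kappa$. We say
that $d$ {\bf conforms} to $w$ if, for every row $u$ of $Q$ and every
unit vector $u$, the number $ud$ is zero or has the sign of $uw$. (In
particular, $uw=0$ implies $ud=0$.) The following decomposition is
standard; see Cook et al.~\cite{CGST}.

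\begin{lemma}\label{decomp}
Every $w\in\RR^S$ can be written as a sum $\sum_i\lambda_id_i$ of at
most $n$ terms, where $\lambda_i>0$ and each $d_i$ is a short vector
conforming to $w$. Such a decomposition has the following properties,
where $F$ is any face of $P$.
\smallskip

\noindent
{\rm (A)} \ If $D$ is a non-negative diagonal matrix and $Dw\neq 0$,
then $(Dw)d_i\geq\|Dw\|$ for some $i$.
\smallskip

\noindent
{\rm (B)} \ If $w\in\lin(F)$, then every $d_i$ is in $\lin(F)$.
\smallskip

\noindent
{\rm (C)} \ If $w=x'-x$ with $x,x'\in F$, and $0\leq\mu_i\leq\lambda_i$,
then $x+\sum_i\mu_id_i$ is in $F$ and lies componentwise between $x$
and $x'$. In particular, $d_i$ is feasible at $x$ and $-d_i$ is
feasible at $x'$ in $F$.
\end{lemma}

\Proof
The vectors conforming to $w$ form a pointed polyhedral cone containing
$w$. Each extreme ray is determined by $n-1$ independent equations
$ud=0$, so by Cramer's rule it is spanned by a short vector.
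Carath\'eodory's theorem gives the decomposition.

For (A), let $s$ be an element where $|(Dw)(s)|$ is largest, and take
$i$ with $d_i(s)\neq0$. All terms of $(Dw)d_i$ are non-negative, and
the term of $s$ is at least $\|Dw\|$. Part (B) holds because $\lin(F)$
is the kernel of a set of rows of $Q$. Part (C) holds because
$u(x+\sum_i\mu_id_i)$ lies between $ux$ and $ux'$ for every row $u$ of
$Q$ and every unit vector $u$.
\finbox
\medskip

For $x\in F$, Part (C) yields the following optimality criterion:
\begin{equation}\label{shortopt}
 \hbox{$x$ is a $v$-minimizer of $F$}\ \iff\
 \hbox{$vd\geq0$ for every short $d$ feasible at $x$ in $F$.}
\end{equation}

We shall use that Gaussian elimination is strongly polynomial
\cite[Section 1.4]{GLS}, along with three classic results.

\begin{theorem}[Lenstra, Lenstra, and Lov\'asz \cite{LLL}]\label{LLL}
Given $\alpha\in\QQ^n$ and a rational $0<\varepsilon<1$, one can
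compute in polynomial time a vector $v\in\ZZ^n$ and an integer $q$ with
$1\leq q\leq 2^{n^2}\varepsilon^{-n}$ and $\|q\alpha-v\|\leq\varepsilon$.
\finbox
\end{theorem}

\begin{theorem}[Frank and Tardos \cite{FT}]\label{FT}
Given $v\in\QQ^n$ and a positive integer $N$, one can compute a vector
$\bar v\in\ZZ^n$ with $\|\bar v\|\leq 2^{4n^3}N^{n(n+2)}$ such that
$\bar vd$ and $vd$ have the same sign for every $d\in\ZZ^n$ with
$\|d\|_1<N$. The number of operations is polynomial in $n$ and
$\log N$, and all occurring numbers have size polynomial in the size of
the input.
\finbox
\end{theorem}

\begin{theorem}[Gr\"otschel, Lov\'asz, and Schrijver {\cite[Theorem 6.4.1]{GLS}}]\label{GLS}
Let $K\subseteq\RR^m$ be a non-empty polyhedron that can be described
by inequalities of size at most $\phi$ each. Suppose that, for any
$\lambda\in\QQ^m$, a separation oracle either confirms that
$\lambda\in K$ or returns a vector $h$, of size polynomial in $\phi$
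and the size of $\lambda$, with $h\lambda'>h\lambda$ for all
$\lambda'\in K$. Then, given $m$ and $\phi$, a point of $K$ can be
found in time polynomial in $m$ and $\phi$.
\finbox
\end{theorem}

\section{Linear optimization with side constraints}

We shall have to solve linear programs over $P$ with additional
explicit inequalities. The right-hand sides are arbitrary, so we apply
the ellipsoid method to the Lagrange multipliers, which can be chosen
small. Applying that method in a space where the solution is small goes
back to \cite{GLS}; see also Jiang \cite{Jiang}.

\subsection{Locating a small integral point}

\begin{lemma}\label{locate}
Let $N$ be a positive integer, and suppose that a subroutine assigns a
vector $h(\lambda)\in\QQ^m$ to each $\lambda\in\QQ^m$. With a number of
operations and calls polynomial in $m$ and $\log N$, one can compute a
list $\Lambda\subseteq\QQ^m$ with the following property: for every
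$\lambda^*\in\ZZ^m$ with $\|\lambda^*\|\leq N$, some
$\lambda\in\Lambda$ satisfies $h(\lambda)(\lambda^*-\lambda)\leq0$.
The subroutine is called only at members of $\Lambda$, and their sizes
are polynomial in $m$ and $\log N$.
\end{lemma}

\Proof
Run the algorithm of Theorem \ref{GLS} with a bound $\phi$ that is
valid for every singleton $\{\lambda^*\}$ in question. Suppose that it
asks about $\lambda$, and let $q$ be the product of the denominators of
$\lambda$. Every $q(\lambda^*-\lambda)$ is an integral vector of
$\ell_1$-norm at most $q(mN+\|\lambda\|_1)$. So Theorem \ref{FT} turns
$h(\lambda)$ into a vector $\bar h$ of polynomial size having the same
sign on all these vectors, and we return $\bar h$ as a separating
vector. We stop if the algorithm fails or exceeds its time bound. Let
$\Lambda$ consist of the queried points and the output, if there is one.

Suppose indirectly that some $\lambda^*$ satisfies
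$h(\lambda)(\lambda^*-\lambda)>0$ for every $\lambda\in\Lambda$. Then
all our answers are correct for $K=\{\lambda^*\}$, so the output is
$\lambda^*$. But the inequality fails for $\lambda=\lambda^*$.
\finbox

\subsection{Systems with one unrestricted column}

In the rest of this section, $P$ is a $U$-polyhedron given by an
oracle, and $M$ is an explicitly given integral $m\times n$ matrix with
entries of absolute value at most $U$.

\begin{lemma}\label{column}
Let $b,w\in\QQ^m$ be arbitrary, and suppose that the system
\begin{equation}\label{param}
 x\in P,\qquad Mx+tw\geq b
\end{equation}
has a solution $(x,t)$. Then the infimum $t^*\in\QQ\cup\{-\infty\}$ of
$t$ over the solutions can be computed in strongly polynomial time. If
$t^*$ is finite, we also obtain a vector $\lambda\geq0$ such that
$\lambda w>0$ and $\lambda(b-Mx)\geq t^*\lambda w$ for every $x\in P$.
\end{lemma}

\Proof
Call $\lambda$ {\bf admissible} if $\lambda\geq0$, $\lambda w>0$, and
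\[
 \tau(\lambda):=\inf\{\lambda(b-Mx): x\in P\}\,/\,(\lambda w)
\]
is finite. Multiplying \eqref{param} by $\lambda$ shows that
$\tau(\lambda)\leq t^*$. In particular, no vector is admissible if
$t^*=-\infty$.

Define $h(\lambda)$ as follows. If $\lambda$ has a negative component,
let $h(\lambda)$ be the corresponding unit vector. Otherwise, if
$\lambda w\leq0$, let $h(\lambda):=w$. In the remaining case call the
oracle with $-\lambda M$. If it returns a recession direction $r$, so
that $\lambda Mr>0$, let $h(\lambda):=-Mr$. If it returns a minimizer
$x$, then $\lambda$ is admissible, $\tau(\lambda)$ is known, and we let
$h(\lambda):=b-Mx-\tau(\lambda)w$. Apply Lemma \ref{locate} with
$N=\kappa$. We output an admissible $\lambda\in\Lambda$ with largest
$\tau(\lambda)$ together with this value, or $-\infty$ if there is none.

It remains to show that the output value is $t^*$ when $t^*$ is finite.
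By the Farkas lemma, \eqref{param} is solvable for a given $t$
precisely if $\sigma p+\lambda b\leq t\lambda w$ holds for every
extreme ray $(\sigma,\lambda)$ of the cone
$\{(\sigma,\lambda)\geq0: \sigma Q+\lambda M=0\}$. Hence some extreme
ray $(\sigma^*,\lambda^*)$ satisfies $\lambda^*w>0$ and
$\sigma^*p+\lambda^*b=t^*\lambda^*w$. Its support corresponds to a
minimal dependent set of rows, so by Cramer's rule we may take
$\lambda^*$ integral with $\|\lambda^*\|\leq\kappa$. For $x\in P$ and
for a recession direction $r$, we have
\[
 \lambda^*(b-Mx)=\lambda^*b+\sigma^*Qx\geq t^*\lambda^*w,
 \qquad \lambda^*Mr=-\sigma^*Qr\leq0 .
\]
Therefore $h(\lambda)(\lambda^*-\lambda)>0$ whenever $\lambda$ is not
admissible. If $\lambda$ is admissible, then $h(\lambda)\lambda=0$ and
$h(\lambda)\lambda^*\geq(t^*-\tau(\lambda))\lambda^*w$. So the member
of $\Lambda$ provided by Lemma \ref{locate} for $\lambda^*$ is
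admissible and has $\tau(\lambda)=t^*$.
\finbox

\subsection{Oracles for derived polyhedra}

\begin{theorem}\label{LP}
Let $b\in\QQ^m$ and $R:=\{x\in P: Mx\geq b\}$. In strongly polynomial
time, one can decide whether $R$ is empty and, if it is not, realize an
oracle for $R$. Every minimizer returned is a vertex of the
intersection of $R$ with a closed orthant.
\end{theorem}

\Proof
The set $R$ is non-empty precisely if Lemma \ref{column} with $w=\one$
gives $t^*\leq0$. Suppose that this is so, and let $v$ be a cost
vector. Let $\bar v$ be obtained from Theorem \ref{FT} with
$N=\kappa+1$. Since $R$ is a $U$-polyhedron, \eqref{shortopt} shows
that $v$ and $\bar v$ have the same minimizers in $R$. As the size of
$\bar v$ is polynomial in $n$ and $\log U$, we may use it as a further
row of $M$ after enlarging $U$. With the row $t-\bar vx\geq0$, Lemma
\ref{column} computes $\gamma:=\inf\{\bar vx: x\in R\}$.

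If $\gamma$ is finite, add the equation $\bar vx=\gamma$. Then, for
each $s\in S$ in turn, compute in the same way the range of $x(s)$ over
the current polyhedron, and fix $x(s)$ at the value in this range
nearest to zero. We end with a single point $x$. Each step minimizes
$|x(s)|$, which is linear on a closed orthant $O$ containing $x$. Hence
$x$ is a vertex of $R\cap O$. This also bounds the sizes of all
right-hand sides added.

If $\gamma=-\infty$, then $R$ has a recession direction $r$ with
$vr<0$. An oracle for the cone $\{r: Qr\geq0\}$ arises from that of $P$
by returning $0$ in place of a minimizer. By the case already settled,
we can minimize $vr$ over
$\{r: Qr\geq0,\ Mr\geq0,\ \|r\|\leq1\}$, which gives the required
direction.
\finbox
\medskip

Auxiliary variables may be used in Lemma \ref{column} and Theorem
\ref{LP}, by passing to $P\times\RR^k$. For $z\in P$, let
\[
 \Pi(z):=\{\pi\in\RR^S: z\hbox{ is a $\pi$-minimizer of }P\}.
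\]
By \eqref{shortopt}, this cone is a $\kappa$-polyhedron.

\begin{corollary}\label{cone}
For $z\in\QQ^S$, the following can be done in strongly polynomial time.
\smallskip

\noindent
{\rm (A)} \ Decide whether $z\in P$, and if not, find $h$ with
$h(x-z)>0$ for every $x\in P$.
\smallskip

\noindent
{\rm (B)} \ If $z\in P$, realize an oracle for $\Pi(z)$.
\end{corollary}

\Proof
Apply Lemma \ref{column} with the rows $\pm\chi_s$ $(s\in S)$ as $M$
and with $b=Mz$. For (A), take $w=\one$. Then $t^*$ is the distance of
$z$ from $P$, and if it is positive, $h:=-\lambda M$ will do.

For (B), let $v$ be the cost vector and take $w=Mv$, so that
\eqref{param} says $z-tv\in P$. If $t^*<0$, then $v$ is feasible at
$z$, and $0$ is a $v$-minimizer of $\Pi(z)$. If $t^*=0$, then
$\pi:=-\lambda M$ belongs to the cone $\Pi(z)$ and
$v\pi=-\lambda w<0$.
\finbox

\section{The continuous problems}

Throughout this section, $P$ is a $U$-polyhedron given by an oracle.
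The number $\kappa$ and the notion of a short vector always refer to
$P$, and not to the auxiliary systems. A recession direction $r$ is
{\bf improving} for (SQ) if $Ar=0$ and $cr<0$, and {\bf improving} for
(DM) if $Ar\leq0$ and $Ar\neq0$. In either case $x+r$ is better than
$x$ for every $x$. An improving direction can be chosen integral, so
its existence implies that neither $P$ nor $\odotZ{P}$ has an optimal
element.

\subsection{Interpolating a parabola}

A piecewise linear interpolation of a parabola with exponentially many
pieces has a short linear description. The folding idea behind it
appears in Ben-Tal and Nemirovski \cite{BN} and in Yarotsky
\cite{Yar}; see also \cite{BHH}. What matters here is that the length
of the interval enters only the costs and the right-hand sides.

\begin{lemma}\label{fold}
Let $\rho>0$, let $k\geq0$ be an integer, and put $\rho_j:=\rho/2^j$.
Let $\psi$ be the function on $[-\rho,\rho]$ that equals $\xi^2/2$ at
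the multiples of $\rho_k$ and is linear between consecutive multiples.
Then $\psi(\xi)$ differs by a constant from
\[
 \min\Big\{\sum_{j=0}^k\rho_{j+1}u_j:\ u_0\geq|\xi|,\quad
 u_j\geq|u_{j-1}-\rho_j|\ \ (j=1,\dots,k)\Big\}.
\]
\end{lemma}

\Proof
In an optimal solution all inequalities are tight. Otherwise take the
last one that is not, lower its variable $u_j$ by a small
$\varepsilon>0$, and adjust the later variables to keep their
inequalities tight. Each of them changes by at most $\varepsilon$, and
$\rho_{j+1}>\rho_{j+2}+\cdots+\rho_{k+1}$, so the sum drops.

Let $u_{k+1}:=|u_k-\rho_{k+1}|$. By induction on $j\geq1$, the value
$u_j$ is the distance from $\xi$ to the nearest odd multiple of
$\rho_j$. Summing $u_j^2-u_{j+1}^2=2\rho_{j+1}u_j-\rho_{j+1}^2$ over
$j=0,\dots,k$ shows that the minimum is $(\xi^2-u_{k+1}^2)/2$ plus a
constant. Between two consecutive multiples of $\rho_k$, with midpoint
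$\mu$, we have $u_{k+1}^2=(\xi-\mu)^2$. So this expression is linear
there, and it equals $(\xi^2-\rho_{k+1}^2)/2$ at both ends.
\finbox

\subsection{The magnitude of the optimal gradient}\label{SCscale}

Suppose that $W$ has a minimizer $x^*$ over $P$. We fix $x^*$ for the
analysis; the algorithm does not know it. Let $F$ be a face containing
$x^*$, specified by at most $n$ equations whose left-hand sides are
integral and of size polynomial in $n$ and $\log U$. Lemma \ref{column}
and Theorem \ref{LP} then apply to $F$. Our aim is to find either a
minimizer of $W$ or a smaller face containing $x^*$.

First we compute $L:=\lin(F)$. Take a point $x_1\in F$, and suppose
that a subspace $L'\subseteq L$ is known, initially $\{0\}$. Minimize
and maximize each member of a basis of $(L')^\perp$ over
$\{x\in F:\|x-x_1\|\leq1\}$. If all of them are constant there, then
$L'=L$. Otherwise we get a point $x$ with $x-x_1\in L\setminus L'$, and
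we enlarge $L'$. By the last sentence of Theorem \ref{LP}, the sizes of
these points do not grow from step to step.

Let $L_0:=\{d\in L: Ad=0\}$, and let $e$ be the orthogonal projection
of $c$ onto $L_0$. Note that $e$ vanishes on $S_+$. There is a point
$x_0$ in the affine hull of $F$ for which
\begin{equation}\label{trial}
 Ax_0+c-e\in L^\perp .
\end{equation}
Indeed, the map sending $d\in L$ to the projection of $Ad$ onto $L$ is
symmetric and has kernel $L_0$, so its image is $L\cap L_0^\perp$, and
$Ax_1+c-e$ is orthogonal to $L_0$. Both $e$ and $x_0$ can be computed
by Gaussian elimination. (When $a>0$, we have $e=0$, and $x_0$
minimizes $W$ over the affine hull of $F$.) Define
\[
 y(x):=A(x-x_0)+e,\qquad y^*:=y(x^*).
\]
By \eqref{trial}, $y(x)$ differs from the gradient of $W$ at $x$ by a
member of $L^\perp$. Hence
\begin{equation}\label{firstorder}
 y^*d\geq0\quad\hbox{whenever $d$ is feasible at $x^*$ in $F$.}
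\end{equation}
Finally, let
\[
 \delta:=\min\{\|y(x)\|: x\in F\}.
\]
This is the smallest $t\geq\|e\|$ for which some $x\in F$ satisfies
$|x(s)-x_0(s)|\leq t/a(s)$ for all $s\in S_+$. The weights occur only
in the column of $t$, so Lemma \ref{column} computes $\delta$.

If $\delta=0$, then Theorem \ref{LP} finds a point $x\in F$ agreeing
with $x_0$ on $S_+$. Here $y(x)=0$, so $x$ minimizes $W$ over $F$, and
hence over $P$. From now on we assume that $\delta>0$.

\begin{claim}\label{scale}
$\delta\leq\|y^*\|\leq\kappa\delta$.
\end{claim}

\Proof
The first inequality holds by definition. Let $x'\in F$ satisfy
$\|y(x')\|=\delta$, and let $s$ be an element with $|y^*(s)|>\delta$.
Then $a(s)(x'(s)-x^*(s))=y(x')(s)-y^*(s)$ is non-zero, and its sign is
opposite to that of $y^*(s)$. Decompose $x'-x^*$ by Lemma \ref{decomp},
and take a member $d$ with $d(s)\neq0$. Then
$y^*(s)d(s)\leq-|y^*(s)|$. For every other element $s'$, conformity
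gives $y^*(s')d(s')\leq y(x')(s')d(s')\leq\delta|d(s')|$. By
\eqref{firstorder}, we get $0\leq y^*d\leq-|y^*(s)|+\kappa\delta$.
\finbox

\begin{claim}\label{witness}
There is a short vector $d\in L$ with $y^*d\geq\delta/(\kappa+1)$.
\end{claim}

\Proof
Suppose first that $\|e\|\geq\delta/(\kappa+1)$. Parts (A) and (B) of
Lemma \ref{decomp}, applied to $e$ and the identity matrix, give a
short $d\in L$ conforming to $e$ with $ed\geq\|e\|$. As $d$ vanishes on
$S_+$, we have $y^*d=ed$.

Otherwise $\|A(x^*-x_0)\|=\|y^*\|\geq\delta$. The same parts of the
lemma, applied to $x^*-x_0$ and $A$, give a short $d\in L$ with
$(A(x^*-x_0))d\geq\delta$. Then
$y^*d\geq\delta-\kappa\|e\|\geq\delta/(\kappa+1)$.
\finbox

\subsection{Passing to a smaller face}

Once the magnitude of $y^*$ is known, a single linear program
approximates it with exponentially small relative error.

\begin{claim}\label{approx}
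For any integer $k\geq0$, one can compute a vector $\hat y$ with
$\|\hat y\|\leq\kappa\delta$ and
$\|\hat y-y^*\|\leq\kappa^2\delta/2^k$, using a number of operations
polynomial in $n$, $\log U$, and $k$.
\end{claim}

\Proof
By Claim \ref{scale}, $x^*$ lies in the box
$T:=\{x: |x(s)-x_0(s)|\leq\kappa\delta/a(s)\ \hbox{for }s\in S_+\}$.
For $s\in S_+$, let $\psi_s$ be the function of Lemma \ref{fold} with
$\rho=\kappa\delta/a(s)$. By that lemma, minimizing
\[
 \Psi(x):=ex+\sum[a(s)\psi_s(x(s)-x_0(s)): s\in S_+]
\]
over $F\cap T$ is a linear program over $F$ with $O(n(k+1))$ auxiliary
variables and side constraints, whose coefficients are $0$ and $\pm1$.
Theorem \ref{LP} gives a minimizer $\hat x$. Let $\hat y:=y(\hat x)$.
Since $\hat x\in T$, we have $\|\hat y\|\leq\kappa\delta$.

Suppose that $y^*-\hat y=A(x^*-\hat x)$ is non-zero. By Lemma
\ref{decomp}, there is a short $d$ such that
$(y^*-\hat y)d\geq\|y^*-\hat y\|$, a small step from $\hat x$ along $d$
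stays in $F\cap T$, and $-d$ is feasible at $x^*$ in $F$. The one-sided
derivatives of $\psi_s$ at $\xi$ differ from $\xi$ by at most
$\kappa\delta/(2^ka(s))$. So the directional derivative of $\Psi$ at
$\hat x$ along $d$, which is non-negative, is at most
$\hat yd+\kappa^2\delta/2^k$. Since $y^*d\leq0$ by \eqref{firstorder},
we obtain
$\|y^*-\hat y\|\leq y^*d-\hat yd\leq\kappa^2\delta/2^k$.
\finbox
\medskip

The next step follows the use of Diophantine approximation in \cite{FT}.

\begin{lemma}\label{face}
If $\delta>0$, then one can compute in strongly polynomial time an
integral vector $v$ such that $x^*$ is a $v$-minimizer of $F$ and $vx$
is not constant on $F$. The size of $v$ is bounded by a polynomial in
$n$ and $\log U$ that does not depend on $F$.
\end{lemma}

\Proof
Let $\varepsilon:=1/(5\kappa^2)$ and $q_0:=2^{n^2}\varepsilon^{-n}$,
and let $k$ be the least integer with
$2^k\geq(\kappa^2+1)q_0/\varepsilon$. Compute $\hat y$ by Claim
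\ref{approx}, and round the components of $\hat y/\delta$ down to
multiples of $2^{-k}$. The resulting vector $\alpha$ has size
polynomial in $n$ and $\log U$, and
$\|\alpha-y^*/\delta\|\leq\varepsilon/q_0$. Theorem \ref{LLL} gives $v$
and $q$ with $1\leq q\leq q_0$ and
$\|v-(q/\delta)y^*\|\leq2\varepsilon$. In particular,
$\|v\|\leq q_0\kappa+1$. For every short $d$, we have
\begin{equation}\label{close}
 \Big|\,vd-\frac{q}{\delta}\,y^*d\,\Big|\ \leq\ 2\varepsilon\kappa
 \ =\ \frac{2}{5\kappa}\ <\ \frac{1}{\kappa+1}.
\end{equation}

If $d$ is short and feasible at $x^*$ in $F$, then \eqref{firstorder}
and \eqref{close} give $vd>-1$, and so $vd\geq0$ by integrality. By
\eqref{shortopt}, $x^*$ is a $v$-minimizer of $F$. For the vector
$d\in L$ of Claim \ref{witness}, inequality \eqref{close} gives $vd>0$.
Hence $vx$ is not constant on $F$.
\finbox

\begin{theorem}\label{contSQ}
Let $P\subseteq\RR^S$ be a $U$-polyhedron given by an oracle, and let
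$a\geq0$ and $c$ be arbitrary rational vectors. There is a strongly
polynomial algorithm that either computes a minimizer of $W$ over $P$
or finds that an improving direction exists. The number of operations
and oracle calls is polynomial in $n$ and $\log U$.
\end{theorem}

\Proof
Take a point $x_1\in P$. An improving direction exists precisely if
$cx$ is unbounded below on
$\{x\in P: x(s)=x_1(s)\hbox{ for }s\in S_+\}$, and Theorem \ref{LP}
decides this. If none exists, then the Farkas lemma gives
$c=\sigma Q+Au$ for some $\sigma\geq0$ and $u$. On $P$ we then have
$W(x)\geq\sigma p+\sum_s a(s)(\frac12x(s)^2+u(s)x(s))$, so $W$ is
bounded below. A quadratic function bounded below on a polyhedron
attains its minimum \cite{FW}, so a minimizer $x^*$ exists.

Start with $F:=P$, and compute $\delta$ as in Section \ref{SCscale}. If
$\delta=0$, we obtain a minimizer of $W$. Otherwise compute $v$ by
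Lemma \ref{face} and $\mu:=\min\{vx: x\in F\}$ by Theorem \ref{LP}, and
repeat with $\{x\in F: vx=\mu\}$ in place of $F$. This is a face of $P$
of smaller dimension containing $x^*$, so there are at most $n$
repetitions.

Only the equations $vx=\mu$ are passed from one round to the next. The
size of $v$ is bounded by Lemma \ref{face}. The number $\mu$ is the
value of $vx$ at a vertex of the intersection of $P$ with an orthant.
Hence the sizes do not accumulate over the rounds.
\finbox

\subsection{Decreasing minimization}

For (DM), it suffices to combine Lemma \ref{column} with the well-known
method of fixing one component at a time.

\begin{theorem}\label{contDM}
Under the assumptions of Theorem {\rm\ref{contSQ}}, there is a strongly
polynomial algorithm that either solves {\rm (DM)} over $P$ or finds
that an improving direction exists.
\end{theorem}

\Proof
Write $\beta_s(x):=a(s)x(s)+c(s)$ and $X_0:=P$. For $i=1,\dots,|S_+|$,
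suppose that elements $s_j$ and numbers $t_j$ have been chosen for
$j<i$, and let $J_i:=S_+\setminus\{s_1,\dots,s_{i-1}\}$. Let $t_i$ be
the infimum of $t$ subject to
\[
 x\in P,\qquad \beta_{s_j}(x)\leq t_j\ \ (j<i),\qquad
 \beta_s(x)\leq t\ \ (s\in J_i).
\]
After dividing each row by its weight, we can compute $t_i$ by Lemma
\ref{column}. If $t_i=-\infty$, then a recession direction of this
system along which $t$ decreases gives an improving direction.
Otherwise let $X_i$ be the set of solutions $x$ for $t=t_i$. For $i>1$
we have $t_i\leq t_{i-1}$, and so $X_i\subseteq X_{i-1}$ for every $i$.
Some $s_i\in J_i$ satisfies $\beta_{s_i}(x)=t_i$ throughout $X_i$, for
otherwise an average of points of $X_i$ would allow a smaller $t$. We
find $s_i$ by minimizing each component over $X_i$.

Let $x^*$ be a point of the last set $X_i$. All points of that set have
the same vector $Ax+c$. For any other $x\in P$, take the first $i$ with
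$x\notin X_i$. Then $x$ and $x^*$ agree on $s_1,\dots,s_{i-1}$, while
$\max_{s\in J_i}\beta_s(x)>t_i=\max_{s\in J_i}\beta_s(x^*)$. So $x^*$
is better than $x$.

Finally, $(t_1,\dots,t_i)$ is the lexicographic minimum of
$(t'_1,\dots,t'_i)$ over the polyhedron
$\{(x,t'): x\in P,\ \beta_s(x)\leq t'_j\ (j\leq i,\ s\in J_j)\}$. This
polyhedron is defined by the original data, so the sizes of the $t_j$
are polynomially bounded.
\finbox

\section{Computing an optimal element of an integrally convex set}

From now on, $P$ is a non-empty box-integer polyhedron given by an
oracle. By Claim \ref{boxU} we can take $U=n!$, so that
$\log\kappa=O(n^2\log(n+1))$. We treat (SQ) and (DM) together.

\subsection{Proximity}

The following argument is that of Cook et al.~\cite{CGST} and of
Hochbaum and Shanthikumar \cite{HS}.

\begin{lemma}\label{prox}
If $x^*$ is optimal in $P$, then $\odotZ{P}$ has an optimal element
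$z^*$ with $\|z^*-x^*\|\leq n\kappa$.
\end{lemma}

\Proof
Let $z\in\odotZ{P}$. Write $z-x^*=\sum_i\lambda_id_i$ by Lemma
\ref{decomp}, and let $d:=\sum_i\lfloor\lambda_i\rfloor d_i$. Then
$z-d$ is integral and $\|z-d-x^*\|\leq n\kappa$. Both $z-d$ and $x^*+d$
are in $P$ and lie componentwise between $x^*$ and $z$. Hence
\[
 \Phi(z-d)+\Phi(x^*+d)\leq\Phi(z)+\Phi(x^*)
\]
for every separable convex function $\Phi$. Take $\Phi=W$ for (SQ). For
(DM), take $\Phi=E_\theta$ from \eqref{expo}, with $\theta$ large
enough for these four vectors. As $\Phi(x^*)\leq\Phi(x^*+d)$, the point
$z-d$ is at least as good as $z$. Thus a best one among the finitely
many elements of $\odotZ{P}$ within distance $n\kappa$ of $x^*$ is
optimal.
\finbox

\subsection{Searching near the continuous optimum}

The values of $E_\theta$ are too large to compute with, so we replace
them by ranks. For a finite set $V$ of numbers and an integer $N>n$,
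let
\[
 \omega(t):=N^{\,|\{u\in V:\ u<t\}|+|\{u\in V:\ u\leq t\}|}.
\]
This function is positive and non-decreasing, and
\begin{equation}\label{rapid}
 \omega(t')\geq N\omega(t)\quad\hbox{if $t<t'$ and at least one of
 $t,t'$ is in $V$.}
\end{equation}

\begin{claim}\label{rank}
If $y<_{\rm dec}y'$ and all components of $y'$ are in $V$, then
$\sum_s\omega(y(s))<\sum_s\omega(y'(s))$.
\end{claim}

\Proof
Cancel the common initial segment of the sorted vectors, and let $t'$
be the largest remaining component of $y'$. The remaining components of
$y$ are smaller than $t'$. By \eqref{rapid}, they contribute at most
$n\omega(t')/N<\omega(t')$.
\finbox

\begin{lemma}\label{linear}
Given a unit cube $C=T(\ell,\ell+\one)$ and an integer $N>n$, one can
compute a vector $w_C$ with the following property. If $z$ is a vertex
of $C$, and $z'$ is an integral vector that is better than $z$ and
satisfies $\|z'-\ell\|\leq N$, then $w_Cz'<w_Cz$. The number of
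operations is polynomial in $n$.
\end{lemma}

\Proof
For (SQ), let $\varphi_s(k):=\frac12a(s)k^2+c(s)k$. For (DM), let $V$
consist of the components of $A\ell+c$ and $A(\ell+\one)+c$, and let
$\varphi_s(k):=\omega(a(s)k+c(s))$. In both cases
$\sum_s\varphi_s(z'(s))<\sum_s\varphi_s(z(s))$, in the second case by
Claim \ref{rank}. Define
$w_C(s):=\varphi_s(\ell(s)+1)-\varphi_s(\ell(s))$. It suffices to prove
that
\begin{equation}\label{secant}
 \varphi_s(\ell(s)+j)\geq\varphi_s(\ell(s))+j\,w_C(s)
 \quad\hbox{for every integer $j$ with $|j|\leq N$,}
\end{equation}
because equality holds here for $j=0,1$, and hence at $z$.

For (SQ), this follows from convexity. For (DM), it is trivial if
$a(s)=0$, so let $a(s)>0$. If $j\leq-1$, the right-hand side is at most
$2\varphi_s(\ell(s))-\varphi_s(\ell(s)+1)$, which is non-positive by
\eqref{rapid}. If $2\leq j\leq N$, it is at most
$N\varphi_s(\ell(s)+1)$, and \eqref{rapid} gives \eqref{secant} again.
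\finbox

\begin{theorem}\label{one}
For each of {\rm (SQ)} and {\rm (DM)}, there is a strongly polynomial
algorithm that computes an optimal element of $\odotZ{P}$ or finds that
there is none.
\end{theorem}

\Proof
Apply Theorem \ref{contSQ} or \ref{contDM}. If an improving direction
exists, then there is no optimal element. Otherwise we obtain a
continuous optimum $x^*$. Move the origin to $\lfloor x^*\rfloor$,
which in both problems replaces $c$ by $c+A\lfloor x^*\rfloor$. By
Lemma \ref{prox}, there is now an optimal element $z^*$ of $\odotZ{P}$
with $\|z^*\|\leq \nu:=n\kappa+1$.

We define $h(x)$ for $x\in\QQ^S$. If $|x(s)|>\nu$ for some $s$, let
$h(x):=-x(s)\chi_s$. Otherwise, if $x\notin P$, let $h(x)$ be given by
Corollary \ref{cone} (A). In both cases $h(x)(z^*-x)>0$.

In the remaining case let
$C:=T(\lfloor x\rfloor,\lfloor x\rfloor+\one)$, compute $w_C$ by Lemma
\ref{linear} with $N=2\nu$, and let $h(x):=-w_C$. Compute also a
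$w_C$-minimizer $z_x$ of $P\cap C$ by Theorem \ref{LP}. It is integral,
since $P$ is box-integer. If $z_x$ is not optimal in $\odotZ{P}$, then
$w_Cz^*<w_Cz_x\leq w_Cx$, that is, $h(x)(z^*-x)>0$ again.

Therefore the list produced by Lemma \ref{locate} for the bound $\nu$
contains a point $x$ for which $z_x$ is defined and optimal. We output
a best one among the computed vectors $z_x$.
\finbox

\section{The set of optimal elements}

\subsection{Optimality criteria}

The next two lemmas are forms of the duality theorem of Murota and
Tamura \cite{MT22,MT25}; for box-TDI polyhedra see \cite{FMbox}. We
include their short proofs.

\begin{lemma}\label{meet}
Let $z\in\odotZ{P}$, and let $f\leq g$ be finite-valued. Then $\Pi(z)$
meets $T(f,g)$ if and only if
\begin{equation}\label{local}
 H(d):=\sum[\max\{f(s)d(s),\,g(s)d(s)\}: s\in S]\ \geq\ 0
\end{equation}
holds for every $d\in\{0,\pm1\}^S$ with $z+d\in P$.
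\end{lemma}

\Proof
Since $H(d)=\max\{\pi d:\pi\in T(f,g)\}$, the condition is necessary.
Conversely, let $K:=\{d: z+d\in P,\ \|d\|\leq1\}$. On each closed
orthant $H$ is linear, and the part of $K$ in it is an integral
polytope. So the condition implies that $H\geq0$ on $K$. By the minimax
theorem, some $\pi\in T(f,g)$ satisfies $\pi d\geq0$ for all $d\in K$,
and then $\pi\in\Pi(z)$.
\finbox
\medskip

Let $\Phi(x)=\sum_s\varphi_s(x(s))$, where each
$\varphi_s:\RR\to\RR$ is convex. For $z\in\odotZ{P}$, let
\begin{equation}\label{fg}
 f(s):=\varphi_s(z(s))-\varphi_s(z(s)-1),\qquad
 g(s):=\varphi_s(z(s)+1)-\varphi_s(z(s)).
\end{equation}
For $\pi\in\Pi(z)\cap T(f,g)$, let $F_\pi$ be the face of
$\pi$-minimizers of $P$. Let $T_\pi$ be the integral box whose side at
$s$ is spanned by the integers $k$ minimizing $\varphi_s(k)-\pi(s)k$.
This side has length at most one if $\varphi_s$ is strictly convex.

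\begin{lemma}\label{structure}
Suppose that $\Phi(z)\leq\Phi(z')$ for every $z'\in\odotZ{P}$ with
$\|z'-z\|\leq1$. Then $z$ minimizes $\Phi$ over $\odotZ{P}$, and
$\Pi(z)\cap T(f,g)$ is non-empty. For any member $\pi$ of this set, the
minimizers of $\Phi$ over $\odotZ{P}$ are the integral points of
$F_\pi\cap T_\pi$.
\end{lemma}

\Proof
For $d\in\{0,\pm1\}^S$ we have $H(d)=\Phi(z+d)-\Phi(z)$, so $\pi$
exists by Lemma \ref{meet}. Write
\begin{equation}\label{split}
 \Phi(x)=\pi x+\sum[\varphi_s(x(s))-\pi(s)x(s): s\in S].
\end{equation}
The point $z$ minimizes the first term over $P$. Since
$f\leq\pi\leq g$, it minimizes each of the other terms over the
integers. So an element of $\odotZ{P}$ minimizes $\Phi$ precisely if it
minimizes every term.
\finbox

\subsection{Computing the face and the box}

\begin{theorem}\label{main}
Let $\odotZ{P}\subseteq\ZZ^S$ be an integrally convex set given by an
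oracle for $P$, and let $a\geq0$ and $c$ be arbitrary rational vectors.
For each of {\rm (SQ)} and {\rm (DM)}, there is a strongly polynomial
algorithm, using a number of operations and oracle calls polynomial in
$|S|$, that either finds that $\odotZ{P}$ has no optimal element or
computes the following.
\smallskip

\noindent
{\rm (A)} \ An optimal element $z$ of $\odotZ{P}$.
\smallskip

\noindent
{\rm (B)} \ A face $F=\{x\in P: vx=vz\}$ and an integral box $T$, with
side-length at most one at every $s\in S_+$, such that the optimal
elements of $\odotZ{P}$ are exactly the integral points of $F\cap T$.
\smallskip

\noindent
{\rm (C)} \ For any linear cost function, a cheapest optimal element,
or the conclusion that the cost is unbounded below on the optimal
elements.
\end{theorem}

\Proof
Part (A) is Theorem \ref{one}. Consider (B) for (SQ), and define $f$
and $g$ by \eqref{fg} with $\Phi=W$. Corollary \ref{cone} (B) gives an
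oracle for the $\kappa$-polyhedron $\Pi(z)$, so Theorem \ref{LP} finds
a vector $\pi\in\Pi(z)\cap T(f,g)$. By Lemma \ref{structure},
$F:=F_\pi$ and $T:=T_\pi$ are as required. For $s\in S_+$, the side of
$T$ is found by comparing the integers $z(s)-1$, $z(s)$, and $z(s)+1$.
For the other elements, $\pi(s)=c(s)$ and the side is the whole line.
By Theorem \ref{FT} and \eqref{shortopt}, we can replace $\pi$ by an
integral vector $v$ of size polynomial in $n$ that has the same
minimizers in $P$.

We reduce (B) for (DM) to the case of (SQ). Define $\omega$ with
$N=n+1$ and
\[
 V:=\{a(s)(z(s)+j)+c(s): s\in S,\ j=0,\pm1\}.
\]
Let $\varphi_s$ be the polynomial of degree at most two that agrees
with $\omega(a(s)k+c(s))$ at $k=z(s)-1$, $z(s)$, $z(s)+1$. It is
strictly convex for $s\in S_+$ by \eqref{rapid}, and constant
otherwise. So $\Phi(x):=\sum_s\varphi_s(x(s))$ is, up to a constant, a
weighted square-sum with the same set $S_+$. We claim that its
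minimizers over $\odotZ{P}$ are the optimal elements for (DM).

Let $Z:=\{x\in\odotZ{P}: |x(s)-z(s)|\leq1\hbox{ for }s\in S_+\}$. By
Claim \ref{rank}, $\Phi$ orders $Z$ exactly as (DM) does. Lemma
\ref{structure} then shows that $z$ minimizes $\Phi$ over $\odotZ{P}$
and that all minimizers lie in $Z$. The same lemma applies to
$E_\theta$ for large $\theta$, and shows that $z$ minimizes $E_\theta$
and that all minimizers of $E_\theta$ lie in $Z$. Every optimal element
for (DM) has the same $E_\theta$-value as $z$, so it lies in $Z$, too.
This proves the claim, and hence (B).

For (C), apply Theorem \ref{LP} to $F\cap T$. A minimizer returned is
integral, since $P$ is box-integer. A recession direction returned has
an integral multiple, along which the cost is unbounded on the optimal
elements.
\finbox

\subsection{Integral dual optima}

By \eqref{split}, the vector $\pi$ above attains the maximum in the
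min-max formula of \cite{FMbox,MT22}:
\begin{equation}\label{minmax}
 \min_{x\in\odotZ{P}}W(x)=\max_\pi\Big\{\inf_{x\in P}\pi x+
 \sum_{s\in S}\inf_{k\in\ZZ}
 \big[\tfrac12a(s)k^2+(c(s)-\pi(s))k\big]\Big\}.
\end{equation}
For a base-polyhedron, with $a\equiv2$ and $c\equiv0$, this is the
square-sum formula of \cite{FM1}.

\begin{corollary}\label{dual}
If $W$ is integer-valued on $\ZZ^S$ and has a minimizer over
$\odotZ{P}$, then an integral maximizer $\pi$ in \eqref{minmax} can be
computed in strongly polynomial time.
\end{corollary}

\Proof
Now $f$ and $g$ are integral. Take $s\in S$ and compute
$\gamma:=\min\{\pi(s):\pi\in\Pi(z)\cap T(f,g)\}$. By Lemma \ref{meet},
$\gamma$ is the least number, not below $f(s)$, that can replace $g(s)$
without violating \eqref{local}. Each condition involving this number
requires it to be at least some integer, so $\gamma$ is an integer.
Replace both $f(s)$ and $g(s)$ by $\gamma$, and continue with the next
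element.
\finbox

\section{Applications}

\subsection{M-convex sets and submodular flows}

Let an integral base-polyhedron $B$ be given by an evaluation oracle
for a finite-valued submodular function. The greedy algorithm
\cite{Edmonds} is an oracle for $B$. The intersection of two such
polyhedra is a projection of
$\{(x_1,x_2)\in B_1\times B_2: x_1=x_2\}$. Similarly, the submodular
flows of a digraph with integral capacities are obtained by requiring
the net in-flow vector to equal a member of $B$. In both cases Theorem
\ref{LP} provides an oracle, and the polyhedron is box-integer
\cite{Edmonds,EG}. Hence we obtain the following answer to the question
in \cite{FMbox}.

\begin{corollary}
Over the intersection of two such M-convex sets, and over the integral
submodular flows, a minimizer of any weighted square-sum can be
computed in strongly polynomial time whenever one exists. The same
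holds for weighted dec-min elements.
\finbox
\end{corollary}

A face of an integral base-polyhedron meets an integral box of
side-length at most one in a translated matroid base-polyhedron
\cite[Section 2]{FM1}. So for a single M-convex set and $a>0$, Theorem
\ref{main} extends the matroidal description of \cite{FM1}, together
with its computation, to both weighted problems.

\subsection{Further applications}

If $M$ is totally unimodular and $b$ is integral, then $\{x: Mx\geq b\}$
is box-integer, and Theorem \ref{LP} with $P=\RR^S$ gives an oracle for
it. Thus weighted dec-min integral solutions of such systems can be
found in strongly polynomial time. (For (SQ), this case also follows
from \cite{CLM} and \cite{HS}.)

Theorem \ref{contSQ} needs no integrality. For example, it computes the
point of minimum weighted norm in the intersection of any number of
base-polyhedra. By introducing the variables $x'_j=m_jx$, it also
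minimizes the non-separable function $cx+\sum_j a_j(m_jx)^2$, where the
$a_j\geq0$ are arbitrary and the $m_j$ are integral vectors with
$\|m_j\|\leq U$.

\begin{remark}\rm\label{hard}
In Theorem \ref{main}, box-integrality cannot be weakened to
integrality unless ${\rm P}={\rm NP}$, even for $U=1$. Given a
$(0,1)$-matrix $M$ with $k$ columns, consider
\[
 \{(x,x',u,u')\in\RR^{2k+2}:\ x+x'=\one,\ \ u+u'=0,\ \ Mx-u\one=\one\}.
\]
This affine space contains the integral point $(0,\one,-1,1)$, so it is
an integral polyhedron, and Gaussian elimination gives an oracle for
it. All its points have component-sum $k$. If it has a $(0,1)$-valued
point, then its dec-min integral points and its integral square-sum
minimizers are exactly the $(0,1)$-valued ones. Such a point exists
precisely if $Mx=\one$ has a $(0,1)$-solution, and this is the
NP-complete exact cover problem.
\finbox
\end{remark}

\begin{thebibliography}{99}

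\bibitem{BHH}
Beach, B., Hildebrand, R., Huchette, J.:
Compact mixed-integer programming formulations in quadratic optimization.
Journal of Global Optimization {\bf 84}, 869--912 (2022)

\bibitem{BN}
Ben-Tal, A., Nemirovski, A.:
On polyhedral approximations of the second-order cone.
Mathematics of Operations Research {\bf 26}, 193--205 (2001)

\bibitem{CGST}
Cook, W., Gerards, A.M.H., Schrijver, A., Tardos, \'E.:
Sensitivity theorems in integer linear programming.
Mathematical Programming {\bf 34}, 251--264 (1986)

\bibitem{CLM}
Cui, B., Li, H., Miao, X.:
Extending Tardos's theorem to separable convex quadratic programming.
arXiv: 2610.07465 (October 2026)

\bibitem{Edmonds}
Edmonds, J.:
Submodular functions, matroids and certain polyhedra.
In: Combinatorial Structures and Their Applications,
pp.~69--87. Gordon and Breach, New York (1970)

\bibitem{EG}
Edmonds, J., Giles, R.:
A min-max relation for submodular functions on graphs.
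Annals of Discrete Mathematics {\bf 1}, 185--204 (1977)

\bibitem{FM1}
Frank, A., Murota, K.:
Discrete decreasing minimization, Part I: Base-polyhedra with
applications in network optimization.
arXiv: 1808.07600 (August 2018).
See also: Decreasing minimization on M-convex sets (two parts),
Mathematical Programming {\bf 195}, 977--1025 and 1027--1068 (2022)

\bibitem{FMbox}
Frank, A., Murota, K.:
A discrete convex min-max formula for box-TDI polyhedra.
Mathematics of Operations Research {\bf 47}, 1026--1047 (2022)

\bibitem{FMsub}
Frank, A., Murota, K.:
Fair integral submodular flows.
Discrete Applied Mathematics {\bf 320}, 416--434 (2022)

\bibitem{FMrel}
Frank, A., Murota, K.:
Decreasing minimization on base-polyhedra: Relation between discrete
and continuous cases.
arXiv: 2202.06561 (February 2022)

\bibitem{FMflow}
Frank, A., Murota, K.:
Fair integral network flows.
Mathematics of Operations Research {\bf 48}, 1393--1422 (2023)

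\bibitem{FT}
Frank, A., Tardos, \'E.:
An application of simultaneous Diophantine approximation in
combinatorial optimization.
Combinatorica {\bf 7}, 49--65 (1987)

\bibitem{FW}
Frank, M., Wolfe, P.:
An algorithm for quadratic programming.
Naval Research Logistics Quarterly {\bf 3}, 95--110 (1956)

\bibitem{Fuj80}
Fujishige, S.:
Lexicographically optimal base of a polymatroid with respect to a
weight vector.
Mathematics of Operations Research {\bf 5}, 186--196 (1980)

\bibitem{GS}
Granot, F., Skorin-Kapov, J.:
Towards a strongly polynomial algorithm for strictly convex quadratic
programs: An extension of Tardos' algorithm.
Mathematical Programming {\bf 46}, 225--236 (1990)

\bibitem{GLS}
Gr\"otschel, M., Lov\'asz, L., Schrijver, A.:
Geometric Algorithms and Combinatorial Optimization.
Springer, Berlin (1988)

\bibitem{HS}
Hochbaum, D.S., Shanthikumar, J.G.:
Convex separable optimization is not much harder than linear optimization.
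Journal of the ACM {\bf 37}, 843--862 (1990)

\bibitem{Jiang}
Jiang, H.:
Minimizing convex functions with rational minimizers.
Journal of the ACM {\bf 70}, Article 5 (2023)

\bibitem{LLL}
Lenstra, A.K., Lenstra, H.W., Jr., Lov\'asz, L.:
Factoring polynomials with rational coefficients.
Mathematische Annalen {\bf 261}, 515--534 (1982)

\bibitem{MST}
Moriguchi, S., Shioura, A., Tsuchimura, N.:
M-convex function minimization by continuous relaxation approach:
Proximity theorem and algorithm.
SIAM Journal on Optimization {\bf 21}, 633--668 (2011)

\bibitem{MT22}
Murota, K., Tamura, A.:
Discrete Fenchel duality for a pair of integrally convex and separable
convex functions.
Japan Journal of Industrial and Applied Mathematics {\bf 39}, 599--630 (2022)

\bibitem{MT25}
Murota, K., Tamura, A.:
Two proofs of a structural theorem of decreasing minimization on
integrally convex sets.
arXiv: 2501.06463 (January 2025)

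\bibitem{SPLP}
Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations.
Preprint, arXiv: 2612.15390 (December 2026)

\bibitem{Tardos}
Tardos, \'E.:
A strongly polynomial algorithm to solve combinatorial linear programs.
Operations Research {\bf 34}, 250--256 (1986)

\bibitem{Vegh}
V\'egh, L.A.:
A strongly polynomial algorithm for a class of minimum-cost flow
problems with separable convex objectives.
SIAM Journal on Computing {\bf 45}, 1729--1761 (2016)

\bibitem{Yar}
Yarotsky, D.:
Error bounds for approximations with deep ReLU networks.
Neural Networks {\bf 94}, 103--114 (2017)

\end{thebibliography}
\end{document}
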